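# Scattering near homogeneous Hartree–Fock equilibria in all dimensions d ≥ 2, without a smallness condition on the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic stability of homogeneous equilibria of the Hartree–Fock equation, exchange term included, in every dimension $d\ge2$ and at the critical regularity $H^{d/2-1}$. Earlier results need a small exchange term, and either $d\ge4$ or very smooth, localised data in $d\ge3$. We replace smallness by an operator-valued Penrose condition, which is necessary and sufficient for inverting the linear response. We verify it for Fermi–Dirac states with arbitrarily large response. For $d\ge3$ the perturbation need not be localised. The main device is a time-dependent unitary rotation of the underlying noise. It can be removed for localised data when $d\ge3$, and the resulting bound fails without these restrictions.

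## 1. Introduction

### 1.1. The problem

Let $d\ge2$, $s=\frac d2-1$ and $\hat u(k)=\int e^{-ikx}u(x)\,dx$. We study the equation

$$i\partial_tX(x)=-\Delta X(x)+(w_1*\mathbb E|X|^2)(x)X(x)-\int\mathbb E\big[X(x)\overline{X(x-z)}\big]X(x-z)\,w_2(dz)\tag{1}$$

for a random field $X$ over a probability space $\Omega$. The Hartree–Fock equation is the case $w_1=w_2$, and the reduced equation is the case $w_2=0$. The covariance operator $\gamma$, with kernel $\mathbb E[X(x)\overline{X(y)}]$, solves the corresponding equation for density matrices.

Let $f\ge0$, $g=f^2$, and let $W$ be a complex white noise. Then (1) has the equilibrium

$$Y(t,x)=(2\pi)^{-d/2}\int f(p)e^{i(px-t\theta(p))}dW(p),\qquad \theta(p)=|p|^2+(2\pi)^{-d}\Big(\hat w_1(0)\int g-\hat w_2*g(p)\Big),$$

with covariance $g(D)$. Put $S(t)=e^{-it\theta(D)}$, $q=\frac{2d}{d-1}$, and

$$\mathcal H^s=L^2(\Omega;H^s),\qquad \mathcal L^r=L^r(\mathbb R^d;L^2(\Omega)),\qquad \mathcal W=\langle D\rangle^{-s}\mathcal L^q .$$

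A *solution* is a field $X=Y+Z$ with $Z\in C_t\mathcal H^s\cap L^4_{t,\rm loc}\mathcal W$ that satisfies (1) in the Duhamel form (4) below.

### 1.2. Previous results

I know of two nonlinear stability theorems that include the exchange term.

* **Collot, Danesi, de Suzzoni and Malézé** [CDSM] take $d\ge4$ and $w_1=w_2=w$. They assume that $\theta$ is uniformly convex and that $\|\langle y\rangle w\|_M\|\nabla g\|_{W^{2,1}}$ is small, where $\|\cdot\|_M$ is the total variation. For $Z(0)$ small in $\mathcal H^s\cap\mathcal L^{2d/(d+2)}$ they prove that $Z$ scatters in $\mathcal H^s$.
* **Nguyen and You** [NY] treat density matrices for $d\ge3$, with smooth positive radial $g$ and radial $\hat w_j\ge0$. The direct potential may be large, but $\|\hat w_2\|_{W^{2n_0,\infty}}$ must be sufficiently small, with $n_0>d+3$. The perturbation must be small in a weighted norm with more than $2d+1$ derivatives. They obtain decay rates and Hilbert–Schmidt scattering.

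For $w_2=0$ the theory began with Lewin and Sabin [LS] and was developed in [CHP, CS1, CS2, H1, H2]. Borie, Hadama and Sabin [BHS] reach the critical regularity for $d\ge3$ under a scalar Penrose condition, for perturbations with Schatten exponent $2d/(d+1)$.

### 1.3. Results

We assume throughout:

* **(H1)** $w_1,w_2$ are real, even, finite measures.
* **(H2)** $g\in W^{3,1}$, $\langle p\rangle^{d-2}g\in W^{2,1}$ and $\langle p\rangle^{6/5}g\in L^\infty$.
* **(H3)** $\theta-|p|^2\in C^{d+2}\cap W^{d+2,\infty}$, and $\nabla^2\theta\ge\lambda$ for some $\lambda>0$.

For $\kappa\ge0$, a unit vector $e$ and $k=\kappa e$, define

$$E(p)=\int_{-1/2}^{1/2}\partial_e\theta(p+uk)\,du,\qquad G(p)=\int_{-1/2}^{1/2}\partial_eg(p+uk)\,du .$$

Let $\nu=\delta_0+|w_2|$ and $\eta_k=\hat w_1(k)\delta_0-w_2$. For $\operatorname{Im}c>0$ define $M=M(\kappa,e,c)$ on $L^2(\nu)$ by

$$v_r(p)=\int e^{-ipz}r(z)\,\eta_k(dz),\qquad Mr(z)=(2\pi)^{-d}\int e^{ipz}\frac{G(p)}{E(p)-c}\,v_r(p)\,dp .\tag{2}$$

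Section 3 shows that $M$ is compact and extends continuously to $\operatorname{Im}c\ge0$. Our Penrose condition is:

* **(P)** $1$ is not an eigenvalue of $M(\kappa,e,c)$ for any $\kappa\ge0$, $|e|=1$, $\operatorname{Im}c\ge0$.

For $w_2=0$ this is the usual scalar condition. By Proposition 7, it holds exactly when the linear response equation is boundedly solvable.

**Theorem 1.** *Let $d\ge2$ and assume (H1)–(H3) and (P). There are $\delta,C>0$ with the following property. Suppose that either*

* *(A) $\ \varepsilon:=\|Z_0\|_{\mathcal H^s}+\|Z_0\|_{\mathcal L^{2d/(d+1)}}\le\delta$, or*
* *(B) $\ d\ge3$, $\langle p\rangle^sf\in H^2$, and $\varepsilon:=\|Z_0\|_{\mathcal H^s}\le\delta$.*

*Then:*

*(a) Equation (1) has a unique global solution with $X(0)=Y(0)+Z_0$.*

*(b) There are unitary operators $\mathcal O(t)$ on $L^2(\Omega)$ with $\|\mathcal O(t)-1\|\le C\varepsilon$, and $P_\pm\in\mathcal H^s$, such that*
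$$\sup_t\|\mathcal O(t)X(t)-Y(t)\|_{\mathcal H^s}\le C\varepsilon,\qquad \lim_{t\to\pm\infty}\|\mathcal O(t)X(t)-Y(t)-S(t)P_\pm\|_{\mathcal H^s}=0 .$$
*The covariance scatters: $S(-t)(\gamma(t)-g(D))S(t)$ converges in Hilbert–Schmidt norm as $t\to\pm\infty$.*

*(c) If moreover $d\ge3$ and $Z_0\in\mathcal L^{2d/(d+2)}$, with norm of any size, then $X(t)=Y(t)+S(t)Z_\pm+o_{\mathcal H^s}(1)$ as $t\to\pm\infty$ for some $Z_\pm\in\mathcal H^s$, and*
$$\sup_t\|X(t)-Y(t)\|_{\mathcal H^s}\le C\big(\|Z_0\|_{\mathcal H^s}+\|Z_0\|_{\mathcal L^{2d/(d+2)}}\big).\tag{3}$$

Next we give criteria for (P). Call $g$ *monotone* if $g=F(\theta)$ with $F\in C^1([\min\theta,\infty))$ and $F'<0$. In that case put
$$n_k(p)=-\int_0^1F'\big(u\,\theta(p+\tfrac k2)+(1-u)\,\theta(p-\tfrac k2)\big)\,du>0,$$
and let $K_k$ be the operator on $L^2(\mathbb R^d)$ with kernel
$$(2\pi)^{-d}\sqrt{n_k(p)}\,\big(\hat w_1(k)-\hat w_2(p-p')\big)\sqrt{n_k(p')} .$$
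The inequality $1+K_k>0$ is thermodynamic stability: the second variation of the free energy is positive at wave vector $k$.

**Theorem 2.** *Assume (H1)–(H3).*

*(a) There is $C_d$ such that (P) holds whenever*
$$C_d\big(\lambda^{-1}+\lambda^{-2}\|\nabla^3\theta\|_\infty\big)\big(\|w_1\|_M+\|w_2\|_M\big)\|\nabla g\|_{W^{2,1}}<1 .$$

*(b) Let $g$ be monotone, let $|z|w_2$ be a finite measure, and suppose that*
$$\beta:=(2\pi)^{-d}\sup_{|e|=1}\big\||\partial_e\hat w_2|*|\partial_eg|\big\|_\infty<\lambda .$$
*Then (P) holds if and only if $1+K_k>0$ for all $k\in\mathbb R^d$. In particular (P) holds if $\hat w_1\ge0$ and $w_2$ is a function with $\|(w_2)_+\|_\infty\|F'\|_\infty<1$.*

Since $\nabla^2\theta\ge2-\beta$, the single inequality $\beta<1$ gives both uniform convexity and $\beta<\lambda$.

**Corollary 3.** *Let $w_1=w_2=w$ be a radial Schwartz function with $\hat w\ge0$, of any size. Let $g(p)=(1+e^{(|p|^2-\mu)/T})^{-1}$. There is $C_w$ such that (H1)–(H3) and (P) hold whenever $T\ge C_w(1+\sqrt{\mu_+})$. If $d\ge3$, $\hat w(0)>0$ and $\mu=T\to\infty$, the spectral radius of $M(0,e,0)$ tends to infinity.*

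Finally, the restrictions in Theorem 1(c) are needed for (3).

**Proposition 4.** *Assume (H1)–(H3) and (P). Let $g>0$ be Schwartz, $w_2\in L^1$ and $\hat w_1(0)\ne0$. Let $\varphi\in H^s\cap L^{2d/(d+1)}$ be real, with $\int|k|^{-2}|\hat\varphi|^2dk=\infty$. Then the solution $X_\epsilon$ with $Z_0=\epsilon\varphi Y(0)$ satisfies*
$$\lim_{\epsilon\to0^+}\epsilon^{-1}\sup_{t\ge0}\|X_\epsilon(t)-Y(t)\|_{\mathcal L^2}=\infty .$$

For $d=2$, any real Schwartz $\varphi$ with $\int\varphi\neq0$ qualifies. For $d\ge3$ one can take $\varphi=\langle x\rangle^{-(d+2)/2}$, which lies in $L^r$ for all $r>\frac{2d}{d+2}$. So (3) has no analogue in dimension two, and its Lebesgue exponent cannot be raised.

### 1.4. What is new

Compared with [CDSM] and [NY]:

1. Smallness of the exchange term is replaced by the exact condition (P).
2. Dimension two is covered, and dimension three is covered at critical regularity.
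3. For $d\ge3$, case (B) requires no localisation.
4. Uniqueness holds in a Strichartz class with no smallness condition.

Theorems 1 and 2(a) together contain the main theorem of [CDSM]. The only one of our hypotheses not visibly among theirs is the last bound in (H2). They assume $d\ge4$, $g\in W^{3,\infty}$ and $\langle p\rangle^{2\lceil s\rceil}g\in W^{2,1}\subset L^{d/(d-2)}$. The Gagliardo–Nirenberg inequality on unit balls then gives $g\lesssim\langle p\rangle^{-3(d-2)/(d+1)}\le\langle p\rangle^{-6/5}$.

We do not obtain the decay rates that [NY] prove for their smoother data. We do not treat zero temperature, the Coulomb potential or nonconvex $\theta$.

**Method and credit.** Solving first for the density, after inverting the linear response, is the strategy of [LS]. Using the two-point correlation as the unknown comes from [CDSM]. Collot and de Suzzoni [CS2] observed that the growing low-frequency part of $Z$ is essentially a phase. We remove that part by rotating the noise with the adjoint of the propagator. This replaces the source term $Vf(D)$ by the commutator $[V,f(D)]$. For time-ordered integrals we use the Christ–Kiselev decomposition [CK] and a variant of the $V^2$ spaces of Koch and Tataru [KoT]. Christ–Kiselev lemmas in Schatten classes were used for this problem in [H2, BHS].

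## 2. Notation and product estimates

The map $X(t,x)\mapsto\overline{X(-t,-x)}$ preserves (1), and it preserves $Y$ up to replacing $W$ by $\overline W$. So we work with $t\ge0$ only.

**Fields as operators.** Let $\mathfrak S^\alpha$ be the Schatten classes, with $\mathfrak S^\infty$ denoting all bounded operators. We identify a field $X$ with the operator $\psi\mapsto\mathbb E[X(\cdot)\psi]$ from $L^2(\Omega)$ to $L^2(\mathbb R^d)$. Then
$$\gamma=XX^*,\qquad \|Z\|_{\mathcal H^s}=\|\langle D\rangle^sZ\|_{\mathfrak S^2}.$$
Writing $f$ for $f(D)$, we have $Y(t)=S(t)fJ$, where $JJ^*=1$ because the Wiener integral is an isometry. Multiplying $X$ on the right by a unitary amounts to applying the transposed unitary to every random variable $X(x)$. This preserves all correlations.

For example, taking $X(0)=\sqrt{\gamma_0}\,J$, case (B) covers every density matrix $\gamma_0\geq 0$ with $\|\langle D\rangle^s(\sqrt{\gamma_0}-f)\|_{\mathfrak S^2}\le\delta$.

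**Correlations.** Let $\tau_zu=u(\cdot-z)$, and put
$$R[Z](x,z)=\mathbb E\big[X(x)\overline{X(x-z)}-Y(x)\overline{Y(x-z)}\big],\qquad V_R=w_1*R(\cdot,0)-\int R(\cdot,z)\tau_z\,w_2(dz).$$
Equation (1) reads
$$Z(t)=S(t)Z_0-i\int_0^tS(t-t')\,V_{R[Z]}(Y+Z)(t')\,dt' .\tag{4}$$

Let $R^\dagger(x,z)=\overline{R(x-z,-z)}$ and $\operatorname{Sym}R=R+R^\dagger$. We call $R$ *symmetric* if $R^\dagger=R$. In that case $V_R$ is a symmetric operator. We can write
$$V_R=\int a_z\tau_z\,\nu(dz),\qquad \int\|a_z\|\,\nu(dz)\lesssim\Big(\int\|R(\cdot,z)\|^2\nu(dz)\Big)^{1/2},\tag{5}$$
where the $a_z$ are functions and $\|\cdot\|$ is any of the translation-invariant norms used below. The $\tau_z$ are unitary and commute with Fourier multipliers. Hence our estimates for multiplication operators transfer to $V_R$.

For $\sigma=0$, and also for $\sigma=\pm\frac12$ when $d\ge3$, define
$$\|R\|_{\mathcal E^\sigma}=\big\||k|^\sigma\langle k\rangle^{s-\sigma}\hat R(t,k,z)\big\|_{L^2(dt\,dk\,\nu(dz))},\qquad \|R\|_*=\|R\|_{L^2(\nu;L^2_t\dot H^s)} .$$
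We have $\mathcal E^{-1/2}\subset\mathcal E^0\subset\mathcal E^{1/2}$, $\|R\|_*\lesssim\|R\|_{\mathcal E^\sigma}$ and $\dot H^s\subset L^d$. The map $\dagger$ is an isometry of each $\mathcal E^\sigma$.

A square-integrable function is *regular* if it has compact support in $t$ and its spatial frequencies lie in a compact subset of $\mathbb R^d\setminus\{0\}$. Radial frequency truncation and time truncation approximate any $R\in\mathcal E^\sigma$ by regular functions, and they preserve symmetry. For regular $R$, the operator $V_R(t)$ is bounded on every Sobolev space, with norm integrable in $t$. Operator-valued time integrals are first taken, in the strong sense, for such bounded potentials. They are then extended by continuity.

**Lemma 5.** *Uniformly in $t$ and $z$,*
$$\|\langle D\rangle^s(aZ)\|_{\mathcal L^{q'}}\lesssim\|a\|_{\dot H^s}\|Z\|_{\mathcal W},\qquad \|\mathbb E[Z\overline{Z'}]\|_{H^s\cap L^{q/2}}\lesssim\|Z\|_{\mathcal W}\|Z'\|_{\mathcal W},\tag{6}$$
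$$\|a\,\tau_zY\|_{\mathcal H^s}\lesssim\|a\|_{H^s},\qquad\|\mathbb E[Z\,\overline{\tau_zY}]\|_{H^s}\lesssim\|Z\|_{\mathcal H^s}.\tag{7}$$

*Proof.* We have $W^{s,q}\subset L^{2d}$ and
$$\frac1{q'}=\frac1d+\frac1q=\frac12+\frac1{2d},\qquad \frac12=\frac1q+\frac1{2d}.$$
So for scalar functions (6) follows from Hölder's inequality and the fractional Leibniz rule [GO].

For fields, let $Z_n$ be the coordinates of $Z$ in an orthonormal basis of $L^2(\Omega)$. Apply the scalar estimates to $\sum\pm Z_n$ and $\sum\pm Z_n'$, with the same independent random signs, and average. The average of the product is $\mathbb E[Z\overline{Z'}]$. By the Khintchine–Kahane inequality, the mean square of $\|\sum\pm Z_n\|_{L^r}$ is comparable to $\|Z\|^2_{\mathcal L^r}$. This gives (6).

Since $\langle p+k\rangle^{\pm s}\lesssim\langle k\rangle^{\pm s}\langle p\rangle^s$ and $\langle p\rangle^sf\in L^2$, we have $\|a\tau_zY\|_{\mathcal H^{\pm s}}\lesssim\|a\|_{H^{\pm s}}$. This gives (7), its second half by duality. ∎

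## 3. The linear response

For $H\in W^{2,1}(\mathbb R^d)$ and $\operatorname{Im}c>0$, let
$$\chi[H](z)=(2\pi)^{-d}\int e^{ipz}\frac{H(p)}{E(p)-c}\,dp .$$
Thus $Mr(z)=\int\chi[G](z-z')r(z')\,\eta_k(dz')$. Note that $\partial_eE\ge\lambda$.

**Lemma 6.** *For all $z,\kappa,e,c$,*
$$|\chi[H](z)|\le C_d\big(\lambda^{-1}+\lambda^{-2}\|\nabla^3\theta\|_\infty\big)\|H\|_{W^{2,1}} .$$
*For fixed $z$, $\chi[H](z)$ extends to $\operatorname{Im}c\ge0$, continuously in $(H,\kappa,e,c)$. It tends to $0$ as $|c|\to\infty$, uniformly on compact sets of $(H,\kappa,e)$.*

*Proof.* Restrict to a line parallel to $e$, with coordinate $u$. Let $E(u_0)=\operatorname{Re}c$, and let $E_0$ be the affine function tangent to $E$ at $u_0$. Both $|E-c|$ and $|E_0-c|$ are at least $\lambda|u-u_0|$, so
$$\Big|\frac1{E-c}-\frac1{E_0-c}\Big|\lesssim\lambda^{-2}\|\nabla^3\theta\|_\infty .$$
Also $(E_0-c)^{-1}=i\int_0^\infty e^{-it(E_0-c)}dt$. Hence, for every real $y$,
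$$\Big|\int\frac{e^{iyu}H(u)}{E_0(u)-c}\,du\Big|\le\lambda^{-1}\|\hat H\|_{L^1(\mathbb R)}\lesssim\lambda^{-1}\|H\|_{W^{2,1}(\mathbb R)} .$$
Integrating over the lines proves the bound.

Next,
$$\chi[H](z)=i\int_0^\infty e^{ict}\Xi(t)\,dt,\qquad \Xi(t)=(2\pi)^{-d}\int e^{ipz-itE}H\,dp .$$
Two integrations by parts along $e$ give $|\Xi(t)|\lesssim\langle z\rangle^2\langle t\rangle^{-2}\|H\|_{W^{2,1}}$. So $\Xi\in L^1_t$ depends continuously on $(H,\kappa,e)$. The remaining claims follow from this and the Riemann–Lebesgue lemma. ∎

The function $G\in W^{2,1}$ depends continuously on $(\kappa,e)$, and
$$\|G\|_{W^{2,1}}\lesssim\min\big(\|\nabla g\|_{W^{2,1}},\ \kappa^{-1}\|g\|_{W^{2,1}}\big).\tag{8}$$
Since $\nu$ is finite, Lemma 6 and dominated convergence show that $M$ is continuous in Hilbert–Schmidt norm up to $\operatorname{Im}c=0$, and that $M\to0$ as $\kappa+|c|\to\infty$. By the Fredholm alternative and compactness, (P) is therefore equivalent to
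$$\sup_{\kappa,e,c}\|(1-M)^{-1}\|<\infty .\tag{9}$$

For regular $R$, define the linear response by
$$LR(t,x,z)=\Gamma(t;x,x-z),\qquad \Gamma(t)=-i\int_0^tS(t-t')[V_R(t'),g(D)]S(t'-t)\,dt' .$$

**Proposition 7.** *$L$ is bounded on each $\mathcal E^\sigma$. Under (P), $1-L$ has a bounded inverse on each $\mathcal E^\sigma$. These inverses agree with one another and preserve symmetry. Conversely, if $1-L$ is invertible on $\mathcal E^0$, then (P) holds.*

*Proof.* Let $\hat\Gamma$ denote the kernel of an operator $\Gamma$ acting on Fourier transforms. Then
$$e^{ikz/2}\int e^{-ikx}\Gamma(x,x-z)\,dx=\int e^{ipz}\,\hat\Gamma(p+\tfrac k2,p-\tfrac k2)\,dp .\tag{10}$$
Put $r(t,k,z)=e^{ikz/2}\hat R(t,k,z)$. Then $\hat V_R(p+\frac k2,p-\frac k2)=(2\pi)^{-d}v_r(p)$, and so
$$\hat\Gamma(t;p+\tfrac k2,p-\tfrac k2)=i(2\pi)^{-d}\int_0^te^{-i(t-t')\kappa E(p)}\,\kappa G(p)\,v_{r(t')}(p)\,dt' .$$
Take the Laplace transform $\int_0^\infty e^{i\zeta t}(\cdot)\,dt$. For each $k\neq0$, $L$ becomes multiplication of the transform of $r$ by $M(\kappa,e,\zeta/\kappa)$.

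By the Paley–Wiener theorem, bounded analytic operator-valued functions on $\operatorname{Im}\zeta>0$ act boundedly on $L^2(\mathbb R_+;L^2(\nu))$. This applies to $M$, and by (9) to $(1-M)^{-1}$, uniformly in $k$. The operator $L$ is complex linear and preserves symmetry, so it commutes with $\dagger$. Hence so does $(1-L)^{-1}$.

For the converse, $(1-L)^*$ is bounded below. It maps $\psi(k)e^{-i\bar\zeta t}r_0$ to $\psi(k)e^{-i\bar\zeta t}(1-M(\kappa,e,\zeta/\kappa))^*r_0$. Concentrating $\psi$ near a point and using continuity, we find that $(1-M)^*$ is uniformly bounded below on the closed parameter set. Since $M$ is compact, (P) follows. ∎

## 4. Estimates for the free flow

**Dispersion.** We first check that
$$\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}.\tag{11}$$
The operator $\theta(D)+\Delta$ is convolution with a finite measure. So for $|t|\le1$, (11) follows from the bound for $e^{it\Delta}$.

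For $|t|\ge1$, the phase $\theta(p)-xp/t$ has one critical point $p_0$, and its gradient has size comparable to $|p-p_0|$. The region $|p-p_0|\lesssim|t|^{-1/2}$ contributes $O(|t|^{-d/2})$. After $d+1$ integrations by parts, a smooth dyadic shell $|p-p_0|\sim\rho$ contributes $O\big(\rho^d(|t|\rho\min(\rho,1))^{-d-1}\big)$. Summing over $\rho\gtrsim|t|^{-1/2}$ proves (11).

Consequently the homogeneous and inhomogeneous Strichartz estimates hold for the admissible pairs $(\infty,2)$ and $(4,q)$ [KT]. By Minkowski's inequality they also hold for fields.

**Hilbert–Schmidt bounds.** For a function or operator $a(t)$, put
$$a^\circ(t)=S(-t)a(t)S(t),\qquad \mathcal I(a)=\int_0^\infty a^\circ(t)\,dt .$$
For a function $m(p)$, put
$$[m]^2=\sup_{|e|=1}\int_{e^\perp}\operatorname*{ess\,sup}_{u\in\mathbb R}|m(y+ue)|^2\,dy .$$
If $|m|^2\in W^{1,1}$, then $[m]^2\le\|\nabla|m|^2\|_{L^1}$.

For a function $a(t,x)$, the Fourier kernel of $\mathcal I(a)$ at $(p+k,p)$ is $(2\pi)^{-d}\tilde a(\theta(p+k)-\theta(p),k)$, where $\tilde a(\tau,k)=\int e^{it\tau}\hat a(t,k)\,dt$. Along each line parallel to $k$, the function $\theta(p+k)-\theta(p)$ has derivative at least $\lambda|k|$. Changing variables on these lines gives
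$$\int\big|\tilde a(\theta(p+k)-\theta(p),k)\big|^2|m(p)|^2dp\lesssim\frac{[m]^2}{|k|}\,\|\hat a(\cdot,k)\|_{L^2_t}^2 .\tag{12}$$
This is a form of the smoothing estimates in [CHP, CS1, CDSM]. Since $[\langle p\rangle^sf]<\infty$, it implies
$$\|\langle D\rangle^{\pm s}\mathcal I(a)f\|_{\mathfrak S^2}\lesssim\big\||k|^{-1/2}\langle k\rangle^{\pm s}\hat a\big\|_{L^2_{t,k}} .\tag{13}$$

The commutator behaves better at low frequency.

**Lemma 8.** *For $\sigma=0$, and for $\sigma=\frac12$ if $\langle p\rangle^sf\in H^2$,*
$$\|\langle D\rangle^s[\mathcal I(a),f]\|_{\mathfrak S^2}\lesssim\big\||k|^\sigma\langle k\rangle^{s-\sigma}\hat a\big\|_{L^2_{t,k}} .$$

*Proof.* Apply (12) with $m_k(p)=\langle p+k\rangle^s(f(p)-f(p+k))$. For $|k|\ge1$ we have $[m_k]\lesssim\langle k\rangle^s$, which suffices.

For $|k|\le1$, the inequality $|f(p+k)-f(p)|^2\le|g(p+k)-g(p)|$ gives
$$|m_k(p)|^2\lesssim|k|\int_0^1\big(\langle\cdot\rangle^{2s}|\nabla g|\big)(p+uk)\,du .$$
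By (H2), $\langle p\rangle^{2s}|\nabla g|\in W^{1,1}$. Hence $[m_k]^2\lesssim|k|$.

Similarly, $|m_k(p)|^2\lesssim|k|^2\int_0^1(\langle\cdot\rangle^{2s}|\nabla f|^2)(p+uk)\,du$. If $\langle p\rangle^sf\in H^2$, then $\langle p\rangle^{2s}|\nabla f|^2\in W^{1,1}$, and $[m_k]^2\lesssim|k|^2$. ∎

**Schatten bounds.** A family of operators $B(t)$ defines the operator $u\mapsto B(t)u$, with values in $L^2(\mathbb R_+\times\mathbb R^d)$. We denote its $\mathfrak S^\alpha$ norm by $|||B|||_\alpha$.

**Lemma 9.** *We have*
$$|||bS|||_{4d}\lesssim\|b\|_{L^4_tL^{2d}_x}.\tag{14}$$
*Let $\frac{2d}{d+1}\le r\le d$, $\frac1\alpha=\frac1r-\frac1{2d}$ and $\vartheta=\frac{2d}{d-1}(\frac1r-\frac1d)$. Then*
$$\|\mathcal I(a)m(D)\|_{\mathfrak S^\alpha}\lesssim[m]^\vartheta\|m\|_\infty^{1-\vartheta}\|a\|_{L^2_tL^r_x},\tag{15}$$
*where the factor $[m]^\vartheta$ is absent if $\vartheta=0$. If $d\ge3$, then*
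$$|||bS\langle D\rangle^{-3/5}|||_{4d/3}\lesssim\|b\|_{L^4_tL^d_x}.\tag{16}$$

For $\theta=|p|^2$, (14) is an orthonormal Strichartz estimate of Frank, Lewin, Lieb and Seiringer [FLLS]. Our proof uses only (11).

*Proof.* We may take $b$ real, bounded and compactly supported. Put $h(t)=\|b(t)\|_{L^{2d}}^2$, and normalise $\|h\|_{L^2}=1$. The operator $T=(bS)(bS)^*$ has the operator-valued kernel $T(t,t')=b(t)S(t-t')b(t')$.

By (11), $\|b_1S(t)b_2\|_{\mathfrak S^2}\lesssim|t|^{-d/2}\|b_1\|_2\|b_2\|_2$. Interpolating with the trivial operator norm bound gives
$$\|T(t,t')\|_{\mathfrak S^{2d}}^2\lesssim\frac{h(t)h(t')}{|t-t'|}.$$

Bisect $\mathbb R_+$ repeatedly, so that generation $j$ consists of $2^j$ intervals of $h^2dt$-measure $2^{-j}$. Then $T=\sum_{j\ge1}T_j$ weakly, where $T_j=\sum1_IT1_{I'}$ and the sum runs over ordered pairs of sibling intervals in generation $j$.

For $\alpha\ge2$, every operator-valued kernel satisfies $\|T\|^2_{\mathfrak S^\alpha}\le\iint\|T(t,t')\|^2_{\mathfrak S^\alpha}$, by interpolation between $\alpha=2$ and $\alpha=\infty$. Since $I$ and $I'$ lie on opposite sides of a point, Hilbert's inequality gives
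$$\|1_IT1_{I'}\|_{\mathfrak S^{2d}}^2\lesssim\|h\|_{L^2(I)}\|h\|_{L^2(I')}=2^{-j}.$$
The operator $T_j$ is an orthogonal sum of $2^j$ such blocks. Thus $\|T_j\|_{\mathfrak S^{2d}}\lesssim2^{j/(2d)-j/2}$, which is summable. This proves (14).

Factoring $a=b_1b_2$ with $|b_i|=|a|^{1/2}$ gives (15) for $r=d$. For $r=\frac{2d}{d+1}$, (15) follows from (12) and $L^r\subset\dot H^{-1/2}$. Interpolation gives the remaining cases.

For (16), let $\Pi=1_{|D|\le N}$. We have $[1_{|p|\le N}]\lesssim N^{(d-1)/2}$. So (15) with $r=d/2$ gives
$$|||bS\Pi|||_{4d/3}^2=\|\Pi\,\mathcal I(|b|^2)\,\Pi\|_{\mathfrak S^{2d/3}}\lesssim N\|b\|^2_{L^4_tL^d_x}.$$
Now sum over dyadic $N\ge1$, using $\frac35>\frac12$. ∎

## 5. Time-dependent profiles

For a Banach space $\mathcal B$, let $\mathsf V(\mathcal B)$ be the space of paths $P:\mathbb R_+\to\mathcal B$ for which some $h\in L^2(\mathbb R_+)$ satisfies
$$\|P(t)-P(t')\|\le\|h\|_{L^2(t',t)}\qquad\text{for all }t'<t.$$
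We call $h$ a *control*. The norm is $\|P(0)\|+\inf\|h\|_{L^2}$.

If $P_n$ has control $h_n$, then $\sum P_n$ has the control $h$ given by $h^2=(\sum\|h_n\|_2)\sum h_n^2/\|h_n\|_2$, and $\|h\|_2=\sum\|h_n\|_2$. So $\mathsf V(\mathcal B)$ is a Banach space. Its elements are bounded and continuous, and they **converge as $t\to\infty$**. We abbreviate $\mathsf V=\mathsf V(\mathcal H^s)$.

**Lemma 10.** *(i) $\|S(t)P(t)\|_{L^4_t\mathcal L^q}\lesssim\|P\|_{\mathsf V(\mathfrak S^2)}$.*

*(ii) Let $B(t)$ be bounded operators with $|||1_IB|||_{\alpha_1}\le\|h_0\|_{L^2(I)}^{1/2}$ for all intervals $I$. If $\frac1\alpha=\frac1{\alpha_1}+\frac1{\alpha_2}<\frac34$, then*
$$|||BP|||_\alpha\lesssim\|h_0\|_{L^2}^{1/2}\|P\|_{\mathsf V(\mathfrak S^{\alpha_2})}.$$

*Proof.* Normalise so that $\|P(0)\|\le1$ and $\|h\|_2=\|h_0\|_2=1$, where $h$ controls $P$. In (i), take $h_0=h$. Bisect $\mathbb R_+$ repeatedly with respect to $(h^2+h_0^2)\,dt$.

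On each interval of generation $j$, let $P_j$ be the value of $P$ at the left endpoint. Put $Q_0=P_0$ and $Q_j=P_j-P_{j-1}$. Then $P=\sum Q_j$ uniformly. Moreover $Q_j$ is constant on each of the $2^j$ intervals, with norm $O(2^{-j/2})$.

For (i), the Strichartz estimate on each interval gives $\|SQ_j\|^4_{L^4\mathcal L^q}\lesssim2^j2^{-2j}$. Sum the fourth roots over $j$.

For (ii), let $\rho=\min(\alpha,2)$. Operators $T_I$ with mutually orthogonal ranges satisfy
$$\Big\|\sum T_I\Big\|_{\mathfrak S^\alpha}^\rho\le\sum\|T_I\|^\rho_{\mathfrak S^\alpha}.$$
This is the triangle inequality in $\mathfrak S^{\alpha/2}$, or the $\frac\alpha2$-triangle inequality if $\alpha<2$, applied to $\sum T_I^*T_I$. With Hölder's inequality it gives $|||BQ_j|||_\alpha\lesssim2^{j/\rho}2^{-j/4}2^{-j/2}$. This is summable because $1/\rho<3/4$. ∎

**Lemma 11.** *Let $a$ be regular, and let $\langle\cdot,\cdot\rangle$ be the Hilbert–Schmidt inner product. Then*
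$$\Big|\int\langle A,a^\circ P\rangle\,dt\Big|\lesssim\|a\|_{L^2_t\dot H^s}\|A\|_{\mathsf V(\mathcal H^{-s})}\|P\|_{\mathsf V}.\tag{17}$$
*If $\alpha_1,\alpha_2\in[2,\infty]$, $\alpha\in[1,\infty]$ and $\frac1\alpha\le\frac1{\alpha_1}+\frac1{\alpha_2}+\frac1{2d}$, then*
$$\Big\|\int A_1^*a^\circ A_2\,dt\Big\|_{\mathfrak S^\alpha}\lesssim\|a\|_{L^2_tL^d_x}\|A_1\|_{\mathsf V(\mathfrak S^{\alpha_1})}\|A_2\|_{\mathsf V(\mathfrak S^{\alpha_2})}.\tag{18}$$
*If $d\ge3$, then*
$$\Big\|\int A_1^*a^\circ A_2\,dt\Big\|_{\mathfrak S^1}\lesssim\|a\|_{L^2_tL_x^{2d/3}}\|A_1\|_{\mathsf V(\mathfrak S^2)}\|\langle D\rangle^{3/5}A_2\|_{\mathsf V(\mathfrak S^{2d/(d-2)})}.\tag{19}$$

*Proof.* Estimate (17) follows from (6), Lemma 10(i) and Hölder's inequality in time.

For the other two, write $a=b_1b_2$ with $b_1\ge0$. Then
$$\int A_1^*a^\circ A_2\,dt=(b_1SA_1)^*(b_2SA_2).$$

For (18), take $|b_i|=|a|^{1/2}$. By (14) and Lemma 10(ii), $b_iSA_i$ lies in the Schatten class with reciprocal exponent $\frac1{4d}+\frac1{\alpha_i}<\frac34$. Apply Hölder's inequality.

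For (19), let $h(t)=\|a(t)\|_{L^{2d/3}}$, and take $b_1=|a|^{1/3}h^{1/6}$ and $|b_2|=|a|^{2/3}h^{-1/6}$. Then $\|b_1(t)\|_{2d}=\|b_2(t)\|_d=h(t)^{1/2}$. Use Lemma 10(ii) with (14) for the first factor and with (16) for the second. The reciprocal exponents are
$$\frac1{4d}+\frac12\qquad\text{and}\qquad\frac3{4d}+\frac{d-2}{2d}=\frac12-\frac1{4d}.$$
Both are below $\frac34$, and their sum is $1$. ∎

## 6. Estimates for the rotated equation

Define
$$\mathcal D'_RP=-i\int_0^tV_R^\circ P\,dt',\qquad \mathcal D_RP=-i\int_0^t\big(V_R^\circ P-PJ^*V_R^\circ J\big)\,dt',$$
$$\mathcal G'_R=-i\int_0^tV_R^\circ fJ\,dt',\qquad \mathcal G_R=-i\int_0^t[V_R^\circ,f]J\,dt' .$$
The primed operators occur in (4). The unprimed ones occur after the rotation. For $P,P'\in\mathsf V$, put
$$\ell(P)=\mathbb E\big[SP\cdot\overline{\tau_zY}\big],\qquad \mathcal Q(P,P')=\mathbb E\big[SP\cdot\overline{\tau_zSP'}\big].$$
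Then $R[SP]=\operatorname{Sym}\ell(P)+\mathcal Q(P,P)$. By (7), $\ell$ is continuous from $\mathsf V$ to $L^\infty_{t,z}H^s$.

**Proposition 12.** *The following estimates hold. Those involving $\mathcal E^{\pm1/2}$ are for $d\ge3$.*

*(i) $\mathcal D_R$ and $\mathcal D_R'$ have norm $O(\|R\|_*)$ on $\mathsf V$. So does $\mathcal D'_R$ on $\mathsf V(\mathfrak S^\infty)$.*

*(ii) $\|\mathcal G_R\|_{\mathsf V}\lesssim\|R\|_{\mathcal E^\sigma}$ for $\sigma$ as in Lemma 8, and $\|\mathcal G'_R\|_{\mathsf V}\lesssim\|R\|_{\mathcal E^{-1/2}}$.*

*(iii) $\|\mathcal Q(P,P')\|_{\mathcal E^\sigma}\lesssim\|P\|_{\mathsf V}\|P'\|_{\mathsf V}$ for $\sigma=0,\pm\frac12$.*

*(iv) For a constant path $Z_0$ and $\sigma=0,\pm\frac12$,*
$$\|\ell(Z_0)\|_{\mathcal E^\sigma}\lesssim\|Z_0\|_{\mathcal H^s}+\|Z_0\|_{\mathcal L^r},\qquad r=\frac{2d}{d+1-2\sigma}.$$

*(v) $\|\ell(\mathcal D_RP)\|_{\mathcal E^0}\lesssim\|R\|_*\|P\|_{\mathsf V}$ and $\|\ell(\mathcal D_RP)\|_{\mathcal E^{-1/2}}\lesssim\|R\|_{\mathcal E^0}\|P\|_{\mathsf V}$.*

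*Proof.* (i) Use (5), with $R$ restricted to a time interval. For the left multiplication, apply (17) with $A$ constant. For the right multiplication, apply (18) with $A_1^*=\langle D\rangle^sPJ^*$, $A_2$ constant and $(\alpha,\alpha_1,\alpha_2)=(2,2,\infty)$. This shows that a constant multiple of $\|P\|_{\mathsf V}\|R(t)\|_{L^2(\nu;\dot H^s)}$ is a control. For $\mathsf V(\mathfrak S^\infty)$, use (18) with all exponents infinite.

(ii) Apply Lemma 8 and (13) in the same way.

(iii) By (6) and Lemma 10(i), $\mathcal Q$ is bounded in $L^2_t(H^s\cap L^{d/(d-1)})$, uniformly in $z$. For $d\ge3$ we have $\frac d{d-1}\le\frac{2d}{d+1}\le2$, and $L^{2d/(d+1)}\subset\dot H^{-1/2}$.

We prove (iv) and (v) uniformly in $z$, by duality. For a regular test function $\phi(t,x)$,
$$\iint\bar\phi\,\ell(P)\,dx\,dt=\int\langle\phi^\circ\tau_zfJ,\,P\rangle\,dt .\tag{20}$$

(iv) Here (20) equals $\langle\mathcal I(\phi)\tau_zfJ,Z_0\rangle$. By (13),
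$$\big\||k|^{1/2}\langle k\rangle^s\widehat{\ell(Z_0)}\big\|_{L^2_{t,k}}\lesssim\|Z_0\|_{\mathcal H^s}.$$
This controls the frequencies $|k|\ge1$.

The field $\mathcal I(\phi)\tau_zfJ$ equals
$$(2\pi)^{-d/2}\int e^{ip(x-z)}f(p)\phi_p(x)\,dW(p),\qquad \hat\phi_p(k)=\tilde\phi(\theta(p+k)-\theta(p),k).$$
By Minkowski's inequality, the embedding $\dot H^{1/2-\sigma}\subset L^{r'}$ and (12),
$$\|\mathcal I(\phi)\tau_zfJ\|^2_{\mathcal L^{r'}}\lesssim\int g(p)\,\|\phi_p\|^2_{\dot H^{1/2-\sigma}}\,dp\lesssim\|\phi\|^2_{L^2_t\dot H^{-\sigma}} .$$
Thus $\|\ell(Z_0)\|_{L^2_t\dot H^\sigma}\lesssim\|Z_0\|_{\mathcal L^r}$, which controls $|k|\le1$.

(v) By (i) and the continuity of $\ell$, we may take $R$ regular. Put
$$\Phi(t)=\mathcal I(1_{[t,\infty)}\phi)\,\tau_zf,\qquad P_1=PJ^* .$$
By Fubini's theorem, (20) for the path $\mathcal D_RP$ has modulus at most $|T_1|+|T_2|$, where
$$T_1=\int\operatorname{Tr}(\Phi^*V_R^\circ P_1)\,dt,\qquad T_2=\int\operatorname{Tr}(P_1V_R^\circ\Phi^*)\,dt .$$
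We estimate these in three ways.

*High frequencies.* By (13),
$$\|\langle D\rangle^{-s}\Phi\|_{\mathsf V(\mathfrak S^2)}\lesssim\big\||k|^{-1/2}\langle k\rangle^{-s}\hat\phi\big\|_{L^2_{t,k}}.$$
Apply (17) to $T_1$. The integrand of $T_2$ equals $\operatorname{Tr}\big(\langle D\rangle^sP_1V_R^\circ(\langle D\rangle^{-s}\Phi)^*\big)$, and we apply (18) with exponents $(1,2,2)$. This gives
$$\big\||k|^{1/2}\langle k\rangle^s\widehat{\ell(\mathcal D_RP)}\big\|_{L^2_{t,k}}\lesssim\|R\|_*\|P\|_{\mathsf V}.$$

*The $L^2$ norm.* By (15) with $r=2$, we have $\|\Phi\|_{\mathsf V(\mathfrak S^q)}\lesssim\|\phi\|_{L^2_{t,x}}$. Since $\frac1q+\frac12+\frac1{2d}=1$, (18) applies to both $T_1$ and $T_2$. Hence
$$\|\ell(\mathcal D_RP)\|_{L^2_{t,x}}\lesssim\|R\|_*\|P\|_{\mathsf V}.$$
Together with the previous bound, this proves the $\mathcal E^0$ estimate.

*Low frequencies, $d\ge3$.* Let $\hat\phi$ be supported in $|k|\le1$, and let $\alpha=\frac{2d}{d-2}$. Apply (15) with $r=q$ and $m=\langle p\rangle^{3/5}f$. By (H2), $m$ is bounded. If $d\ge4$ then $[m]<\infty$, and if $d=3$ then $\vartheta=0$. Since $\dot H^{1/2}\subset L^q$, the operator $T=\mathcal I(\phi)f\langle D\rangle^{3/5}$ satisfies
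$$\|T\|_{\mathfrak S^\alpha}\lesssim\|\phi\|_{L^2_t\dot H^{1/2}} .$$

The same bound holds for $\langle D\rangle^{3/5}T\langle D\rangle^{-3/5}$. To see this, let $\Pi_n=1_{n\le|D|<n+1}$. By the support condition, $T$ is the sum of the three operators $\sum_n\Pi_{n+j}T\Pi_n$ with $|j|\le1$. Each has norm at most $\|T\|_{\mathfrak S^\alpha}$ and is an orthogonal sum of its blocks. Conjugation by $\langle D\rangle^{3/5}$ changes the norm of each block by a bounded factor.

Applying these two bounds on time intervals, we get
$$\|\langle D\rangle^{3/5}\Phi\|_{\mathsf V(\mathfrak S^\alpha)}+\|\langle D\rangle^{3/5}\Phi^*\|_{\mathsf V(\mathfrak S^\alpha)}\lesssim\|\phi\|_{L^2_t\dot H^{1/2}} .$$
Now apply (19) to $\overline{T_1}$ and to $T_2$, using $H^s\subset L^{2d/3}$. This bounds the low frequencies of $\ell(\mathcal D_RP)$ in $L^2_t\dot H^{-1/2}$ by $C\|R\|_{\mathcal E^0}\|P\|_{\mathsf V}$. ∎

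## 7. Proof of Theorem 1

Take $\sigma=0$ in case (A) and $\sigma=\frac12$ in case (B).

**Step 1: the fixed point.** Let $R\in\mathcal E^\sigma$ be small and symmetric. By Proposition 12(i) and (ii), the equation
$$P=Z_0+\mathcal G_R+\mathcal D_RP\tag{21}$$
has a unique solution $P_R\in\mathsf V$. It satisfies
$$\|P_R\|_{\mathsf V}\lesssim\varepsilon+\|R\|_{\mathcal E^\sigma},\qquad \|P_R-P_{R'}\|_{\mathsf V}\lesssim\|R-R'\|_{\mathcal E^\sigma}.$$

For regular symmetric $R$, the operator $-i[V_R^\circ,f]$ is self-adjoint, and
$$[V_R^\circ,f]f+f[V_R^\circ,f]=[V_R^\circ,g(D)].$$
Hence $\operatorname{Sym}\ell(\mathcal G_R)=LR$. By continuity, this identity holds for all symmetric $R\in\mathcal E^\sigma$. Therefore the consistency equation $R=R[SP_R]$ is equivalent to
$$R=(1-L)^{-1}\Big(\operatorname{Sym}\ell(Z_0)+\operatorname{Sym}\ell(\mathcal D_RP_R)+\mathcal Q(P_R,P_R)\Big).\tag{22}$$

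Consider the ball of radius $\rho$ in the symmetric part of $\mathcal E^\sigma$. By Propositions 7 and 12, the right side of (22) is symmetric, has norm at most $C\varepsilon+C(\varepsilon+\rho)^2$, and has Lipschitz constant at most $C(\varepsilon+\rho)$. For $\rho=2C\varepsilon$ and $\delta$ small, it is a contraction.

Let $R$ be the fixed point, and let $P=P_R$. Then
$$R=R[SP],\qquad \|R\|_{\mathcal E^\sigma}+\|P\|_{\mathsf V}\lesssim\varepsilon .\tag{23}$$

**Step 2: recovering the solution.** By (23), (6) and (7), $1_{[0,T]}R\in\mathcal E^0$ for every finite $T$. By (7), $\mathcal G'_R$ then belongs to $\mathsf V$ on $[0,T]$, with norm $O(T^{1/2}\|1_{[0,T]}R\|_{\mathcal E^0})$. So we may define
$$U=(1-\mathcal D'_R)^{-1}1\in\mathsf V(\mathfrak S^\infty),\qquad N=(1-\mathcal D'_R)^{-1}(Z_0+\mathcal G'_R),\tag{24}$$
the latter on each interval $[0,T]$. Note that $\|U(t)-1\|\lesssim\varepsilon$.

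Put $U^\sharp=J^*UJ+1-J^*J$. We claim that $U$ and $U^\sharp$ are unitary, and that
$$fJ+N=U(fJ+Z_0)=(fJ+P)\,U^\sharp .\tag{25}$$

First replace $R$ in (21) and (24) by a regular symmetric truncation. Then $i\partial_tU=V_R^\circ U$, with a bounded self-adjoint generator whose norm is integrable. So $U$ is unitary, and hence so is $U^\sharp$. The paths $fJ+N$ and $U(fJ+Z_0)$ both solve $i\partial_tA=V_R^\circ A$. The paths $fJ+P$ and $U(fJ+Z_0)(U^\sharp)^*$ both solve
$$i\partial_tA=V_R^\circ A-AJ^*V_R^\circ J .$$
All four paths start from $fJ+Z_0$, so (25) holds for the truncation.

The truncations converge to $R$ in $\mathcal E^\sigma$, and in $\mathcal E^0$ on $[0,T]$. The corresponding $U,N,P$ therefore converge in operator norm at each time. This proves the claim.

Set $Z=SN$ and $X=Y+Z$. By Lemma 10(i), $Z\in C_t\mathcal H^s\cap L^4_{\rm loc}\mathcal W$. By (25), $X=(Y+SP)U^\sharp$. Hence $R[Z]=R[SP]=R$, and the equation for $N$ in (24) is exactly (4). So $X$ is a global solution.

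**Step 3: uniqueness.** Let $Z,Z'$ be solutions that agree at the left endpoint of an interval $I$. Put
$$\|\cdot\|_I=\|\cdot\|_{L^\infty_I\mathcal H^s}+\|\cdot\|_{L^4_I\mathcal W},\qquad \omega_I=|I|^{1/2}+\|Z\|_{L^4_I\mathcal W}+\|Z'\|_{L^4_I\mathcal W}.$$
By Lemma 5, $1_IR[Z']\in\mathcal E^0$ and $\|1_I(R[Z]-R[Z'])\|_{\mathcal E^0}\lesssim\omega_I\|Z-Z'\|_I$. The Strichartz estimates and Lemma 5, applied to (4), give
$$\|Z-Z'\|_I\lesssim\big(\omega_I^2+\|1_IR[Z']\|_{\mathcal E^0}\big)\|Z-Z'\|_I .$$
The prefactor tends to zero with $|I|$. Uniqueness follows, and (a) is proved.

**Step 4: part (b).** Let $\mathcal O(t)$ be the transpose of $U^\sharp(t)^*$. Then $\mathcal O(t)X(t)=Y(t)+S(t)P(t)$. Since $\|P\|_{\mathsf V}\lesssim\varepsilon$, the path $P$ is $O(\varepsilon)$ and converges in $\mathcal H^s$. Moreover
$$S(-t)\big(\gamma(t)-g(D)\big)S(t)=PJ^*f+fJP^*+PP^*,$$
which converges in $\mathfrak S^2$.

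**Step 5: part (c).** Let $A_0=\|Z_0\|_{\mathcal H^s}+\|Z_0\|_{\mathcal L^{2d/(d+2)}}$. By interpolation, $\varepsilon\lesssim A_0$.

By Proposition 12(iii), (iv) and the first half of (v), equation (22) gives $\|R\|_{\mathcal E^0}\lesssim A_0$. Using (22) again, now with the second half of (v), we get
$$\|R\|_{\mathcal E^{-1/2}}\lesssim A_0+\varepsilon\|R\|_{\mathcal E^0}+\varepsilon^2\lesssim A_0 .$$
Thus $\|\mathcal G'_R\|_{\mathsf V}\lesssim A_0$ on all of $\mathbb R_+$. Since $\|R\|_*\lesssim\varepsilon$, (24) gives $\|N\|_{\mathsf V}\lesssim A_0$. This proves (3) and the convergence of $N(t)=S(-t)Z(t)$ in $\mathcal H^s$. ∎

## 8. Verifying the Penrose condition

**Proof of Theorem 2(a).** By Lemma 6 and (8), any solution of $r=Mr$ is bounded, and $M$ is a strict contraction on $L^\infty(\nu)$. So $r=0$. ∎

**Proof of Theorem 2(b).** We have $G=-n_kE$. On each line parallel to $e$, $G$ vanishes at the unique zero of $E$. So the integral of $n_k$ over the line is at most $\lambda^{-1}(2\|G'\|_\infty+\|G\|_1)$, with norms taken on that line. Therefore $\|n_k\|_{L^1}\lesssim\|G\|_{W^{2,1}}$. It follows that $K_k$ is self-adjoint and Hilbert–Schmidt, and that $K_k\to0$ as $|k|\to\infty$.

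Suppose that $r=Mr$, and write $v=v_r$. We distinguish three cases.

*Case 1: $c\in\mathbb R\setminus\{0\}$.* We show that $r=0$, whatever $w_1$ is. Since $r$ is bounded and $|z|w_2$ is finite, $v$ is $C^1$ with bounded gradient. As $\epsilon\to0^+$,
$$(2\pi)^{-d}\int\frac{G|v|^2}{E-c-i\epsilon}\,dp=\int\bar r\;M(\kappa,e,c+i\epsilon)r\;d\eta_k\longrightarrow\int|r|^2d\eta_k\in\mathbb R .$$
Taking imaginary parts gives
$$\int G|v|^2\frac{\epsilon}{(E-c)^2+\epsilon^2}\,dp\longrightarrow0 .$$
The region $|E-c|\ge|c|/2$ contributes $O(\epsilon)$. On its complement, $G=-n_kE$ is continuous, nonzero and of one sign. Fatou's lemma on the lines parallel to $e$, together with continuity, shows that $v=0$ on $\{E=c\}$.

Every such line meets $\{E=c\}$, so $|v|\le\lambda^{-1}\|\partial_ev\|_\infty|E-c|$. Thus $\psi=Gv/(E-c)$ satisfies
$$|\psi|\le\lambda^{-1}\|\partial_ev\|_\infty|G| .$$
Dominated convergence in (2) now gives
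$$r(z)=(2\pi)^{-d}\int e^{ipz}\psi\,dp,\qquad v=(2\pi)^{-d}\Big(\hat w_1(k)\int\psi-\hat w_2*\psi\Big).\tag{26}$$
The direct term is constant in $p$, so it disappears on differentiation. Since $|G|$ is bounded by an average of translates of $|\partial_eg|$, we obtain
$$\|\partial_ev\|_\infty\le\beta\lambda^{-1}\|\partial_ev\|_\infty .$$
Hence $\partial_ev=0$, so $\psi=0$ and $r=0$.

*Case 2: $\operatorname{Im}c>0$.* This is the classical energy argument. Again (26) holds with $\psi=Gv/(E-c)$. For $u=\psi/\sqrt{n_k}\in L^2$ we get
$$\langle u,K_ku\rangle=\int\bar\psi v=-\int n_k\frac{E(E-c)}{|E-c|^2}|v|^2=-\|u\|^2+c\int\frac{n_kE|v|^2}{|E-c|^2}.$$
The left side is real, so the last integral vanishes. Thus $\langle u,(1+K_k)u\rangle=0$. If $1+K_k>0$, then $u=0$ and $r=0$.

*Case 3: $c=0$.* Put $Au=(2\pi)^{-d}\int e^{ipz}\sqrt{n_k}\,u\,dp$ and $Br=\sqrt{n_k}\,v_r$. By dominated convergence, $M=-AB$, while $K_k=BA$. So $M(\kappa,e,0)$ and $-K_k$ have the same nonzero eigenvalues.

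These three cases show that (P) holds if $1+K_k>0$ for all $k$.

Conversely, assume (P). By Case 3, $-1$ is never an eigenvalue of $K_k$. Fix $e$. The function $n_{\kappa e}$ is pointwise continuous in $\kappa$. Its integral equals $-(2\pi)^d\chi[G](0)$ at $c=0$, so the integral is continuous too. By Scheffé's lemma, $n_{\kappa e}$ is continuous in $L^1$, and hence $K_{\kappa e}$ is norm continuous. The bottom of its spectrum is therefore continuous in $\kappa$, never equals $-1$, and tends to $0$ as $\kappa\to\infty$. So it always exceeds $-1$.

Finally, if $\hat w_1\ge0$, Plancherel's theorem gives $K_k\ge-\|(w_2)_+\|_\infty\|F'\|_\infty$. This proves the last assertion. ∎

**Proof of Corollary 3.** The regularity hypotheses are clear. We have
$$|\nabla g|=\frac{2|p|}Tg(1-g)\le\frac{2|p|}Te^{-||p|^2-\mu|/T}\lesssim\frac{\sqrt{\mu_+}+\sqrt T}{T}.$$
For $C_w$ large, it follows that $\beta\le(2\pi)^{-d}\|\nabla\hat w\|_1\|\nabla g\|_\infty<1$. Then $1\le\nabla^2\theta\le3$, and we take $\lambda=1$.

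The function $\theta$ is radial, with radial derivative between $|p|$ and $3|p|$. So $g=F(\theta)$ is monotone, and
$$\frac{2g(1-g)}{3T}\le-F'(\theta)\le\frac1{2T}.$$
Theorem 2(b) applies once $2T>\|w\|_\infty$.

Testing $K_0$ on $\sqrt{n_0}$ gives $\|K_0\|\ge(2\pi)^{-d}\hat w(0)\int n_0-1$. When $\mu=T$, we have $\int n_0\gtrsim T^{d/2-1}$. By Case 3 above, $\|K_0\|$ is the spectral radius of $M(0,e,0)$. ∎

## 9. Proof of Proposition 4

We are in case (A). By (22), $R=\epsilon R_1+O(\epsilon^2)$ in $\mathcal E^0$, where
$$R_1=(1-L)^{-1}\operatorname{Sym}\ell(\varphi Y(0)).$$
By (24), $\epsilon^{-1}N(t)\to\varphi Y(0)+\mathcal G'_{R_1}(t)$ in $\mathcal H^s$ for each fixed $t$. It therefore suffices to show that $\int_0^tV_{R_1}^\circ f\,dt'$ is unbounded in $\mathfrak S^2$.

The function $\operatorname{Sym}\ell(\varphi Y(0))$ is the kernel of $S(t)(\varphi g(D)+g(D)\varphi)S(-t)$ evaluated at $(x,x-z)$. Put $H(p)=g(p+\frac k2)+g(p-\frac k2)$. By (10), the Laplace transform of $e^{ikz/2}\hat R_1$ at $\zeta=\kappa c$ is
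$$\frac{\hat\varphi(k)}{i\kappa}\,r_c,\qquad r_c=(1-M(\kappa,e,c))^{-1}\chi[H].$$

Let $u(\kappa,e,p)$ be the value of $v_{r_c}(p)$ at $c=E(p)$. By Section 3, $u$ is continuous, including at $\kappa=0$. By (12), as $t\to\infty$ the Fourier kernel of $\int_0^tV_{R_1}^\circ f\,dt'$ at $(p+\frac k2,p-\frac k2)$ converges to
$$(2\pi)^{-d}\,\frac{\hat\varphi(k)}{i\kappa}\,u(\kappa,e,p)\,f(p-\tfrac k2),\tag{27}$$
in $L^2$ of every region on which $|k|$ is bounded below. It remains to show that (27) is not square integrable.

Take $\kappa=0$, and let $\check g$ be the inverse Fourier transform of $g$. Then $c\,\chi[2g]=-2\check g+\chi[2gE]$. By Lemma 6, $c\,r_c\to-2\check g$ in $L^2(\nu)$ as $c\to+\infty$.

Let $p=\rho e$ with $\rho\to\infty$, so that $E(p)\to\infty$. Since $w_2\in L^1$, the Riemann–Lebesgue lemma gives
$$E(p)\,u(0,e,p)\longrightarrow-2\hat w_1(0)\check g(0)\ne0 .$$
So $u(0,e,\cdot)\not\equiv0$ for every $e$.

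By continuity, positivity of $g$ and compactness of the sphere, there are $\kappa_0,c_0>0$ such that
$$\int|u(\kappa,e,p)|^2g(p-\tfrac k2)\,dp\ge c_0\qquad\text{for }|k|\le\kappa_0 .$$
The squared $L^2$ norm of (27) is therefore at least a positive constant times $\int_{|k|\le\kappa_0}|k|^{-2}|\hat\varphi|^2dk=\infty$. ∎
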